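\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\operatorname{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof that segments can be rotated\\ inside convex Kakeya sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a compact convex set $K\subseteq\RR^d$, $d\geq 2$, contains unit segments in all directions. Can a unit segment travel between any two of its positions without leaving $K$? Answering a question of Croft, Janzer proved that it can.

We give a short, elementary proof of this theorem, and of Janzer's refinement that the direction can be kept close to a prescribed path. The main step is to exchange the endpoints of two segments. The proof also shows that nearby positions can be joined by a small motion.
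\end{abstract}

\section{Introduction}

A \emph{Kakeya set} in $\RR^d$ is a set containing a translate of every unit segment. The name comes from Kakeya's problem of turning a unit segment around in a planar region of small area. P\'al~\cite{pal} showed that the best convex region is the equilateral triangle of height $1$, and Besicovitch~\cite{besicovitch} showed that without convexity the area can be arbitrarily small. In a general Kakeya set, the segments need not be linked by any motion. Croft asked whether convexity forces such a motion to exist, for segments and for other shapes. Below, a \emph{convex body} is a non-empty compact convex set.

\begin{question}[Croft, see \cite{janzer}]\label{q:croft}
Suppose that every rotation of a set $S\subseteq\RR^d$ has a translate inside a convex body $K$. Must any two copies of $S$ in $K$ be joined by a continuous motion within $K$?
\end{question}

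In the plane, Bae, Cabello, Cheong, Choi, Stehn and Yoon~\cite{bae} proved that under this hypothesis a convex shape $S$ can make a full turn in $K$. Janzer~\cite{janzer} showed that in the plane one can even choose the position as a continuous function of the orientation. He also showed that such a choice may be impossible for a segment in $\RR^3$, and that Question~\ref{q:croft} has a negative answer for a suitable body $S$ in $\RR^4$. This paper concerns his main positive result, which settles the case of a segment in every dimension. A \emph{placement} of $S$ in $K$ is a pair $(\rho,w)\in\SO(d)\times\RR^d$ with $\rho(S)+w\subseteq K$.

\begin{theorem}[{Janzer \cite[Theorem 1.2]{janzer}}]\label{t:main}
If $d\geq 2$, $S$ is a unit segment and $K\subseteq\RR^d$ is a convex Kakeya body, then the space of placements of $S$ in $K$ is path-connected.
\end{theorem}

Janzer also controls the directions used during the motion. To state this, call any ordered pair $c=(x,y)\in K\times K$ a \emph{chord} (its endpoints need not be on the boundary of $K$). Its \emph{vector} is $q(c)=y-x$ and its \emph{length} is $|q(c)|$. A \emph{unit chord} is a chord of length $1$.

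\begin{theorem}[{Janzer \cite[Theorem 3.1]{janzer}}]\label{t:path}
Let $K$ be as in Theorem~\ref{t:main}, let $a,b$ be unit chords, and let $\gamma$ be a path in $\Sph^{d-1}$ from $q(a)$ to $q(b)$. For every $\epsilon>0$ there is a path of unit chords from $a$ to $b$ whose vectors all lie within $\epsilon$ of the image of $\gamma$.
\end{theorem}

We deduce both theorems from the following local statement, which does not appear in~\cite{janzer}. Distances between chords are measured in the norm $\|(x,y)\|=\max\{|x|,|y|\}$.

\begin{theorem}\label{t:local}
Let $K$ be as in Theorem~\ref{t:main}. For every $\epsilon>0$ there is some $\eta>0$ such that any two unit chords $a,b$ with $\|a-b\|<\eta$ are joined by a path of unit chords staying within $\epsilon$ of $a$.
\end{theorem}

The only earlier proof of Theorem~\ref{t:main} known to us is Janzer's. It divides the directions $v$ into three types according to the dimension of $K\cap(K-v)$. It then uses charts on the sphere and the Baire category theorem to find curves avoiding certain tangencies, and builds motions near these curves. This takes thirteen lemmas, with a separate argument for $d=2$. Our proof does not classify directions or look for special curves, and it treats all $d\geq 2$ together.

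Some of the ingredients are not new. The exchange of endpoints is the familiar device for showing that an extreme point of a Minkowski sum has a unique decomposition, and Janzer applies it to two parallel unit segments in \cite[Lemma~3.5]{janzer}. Like him, we use that the chords with a given vector form a convex set. The passage from local connectedness to paths belongs to the classical work of Hahn, Mazurkiewicz and Moore; we include its short proof. No result of~\cite{janzer} is assumed.

Section~\ref{s:proof} contains the proofs of the three theorems, and Section~\ref{s:remarks} contains some remarks and a question.

\section{Segments in \texorpdfstring{$\RR^d$}{Rd}}\label{s:proof}

\subsection{Proof outline and two simple lemmas}

Fix $d\geq 2$ and a convex Kakeya body $K\subseteq\RR^d$. The chords form the compact convex set $K\times K$. The map $q$ is linear, and $|q(a)-q(b)|\leq 2\|a-b\|$. Since chords can always be shortened, we will work in the compact set
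$$X=\{c\in K\times K: |q(c)|\geq 1\}.$$
Call a chord \emph{long} if its length is greater than $1$. For $u\in\Sph^{d-1}$ and $s\leq 1$, define the convex set
$$H(u,s)=\{c\in K\times K:\langle q(c),u\rangle\geq s\}.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\text{every chord in $H(u,1)$ is long or has vector $u$.}
\end{equation}
In particular, $H(u,1)\subseteq X$.

We first check that the sets $X\cap H(u,s)$ are connected. We then use them to show that $X$ is locally connected, which is the main step. After that, the paths are supplied by general topology.

\begin{lemma}\label{l:fibres}
If $V\subseteq\Sph^{d-1}$ is compact and connected, then the set of chords with vector in $V$ is connected.
\end{lemma}
\begin{proof}
Otherwise this set is a disjoint union of non-empty compact sets $A$ and $B$. For each $v\in V$, the chords with vector $v$ form a non-empty convex set, which must lie entirely in $A$ or entirely in $B$. So the non-empty compact sets $q(A)$ and $q(B)$ partition $V$, a contradiction.
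\end{proof}

\begin{lemma}\label{l:caps}
For all $u\in\Sph^{d-1}$ and $s\leq 1$, the set $X\cap H(u,s)$ is connected.
\end{lemma}
\begin{proof}
The cap $\{v\in\Sph^{d-1}:\langle v,u\rangle\geq s\}$ is non-empty and connected, as $d\geq 2$. By Lemma~\ref{l:fibres}, the unit chords in $H(u,s)$ form a non-empty connected set. Any long chord in $H(u,s)$ can be joined to this set inside $X\cap H(u,s)$: move it linearly towards one of these unit chords, and stop as soon as its length is $1$.
\end{proof}

\subsection{The main lemma}

The idea of the next proof is as follows. If chords arbitrarily close to $c$ cannot be connected to $c$ locally, then we can find two further sequences of such chords, the second obtained by exchanging endpoints. One of the two must converge to a long chord that can be reached from $c$ in a straight line. But around a long chord there is room to move freely.

\begin{lemma}\label{l:main}
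Let $c\in X$ and $0<\delta\leq 1$. Let $W=\{a\in K\times K:\|a-c\|\leq\delta\}$, and let $Z$ be the connected component of $c$ in $X\cap W$. Then $Z$ is a neighbourhood of $c$ in $X$.
\end{lemma}
\begin{proof}
If $p\in Z$ is long and $a\in W$ is close enough to $p$, then the straight path from $p$ to $a$ lies in $X\cap W$, so $a\in Z$. Thus
\begin{equation}\label{e:long}
\text{no long chord in $Z$ is a limit of chords in $W\setminus Z$.}
\end{equation}

Suppose that the lemma is false. Then there are chords $c_n=(x_n,y_n)\in X\setminus Z$ converging to $c=(x,y)$, with $\|c_n-c\|<\delta$ for all $n$. By \eqref{e:long}, $v=q(c)$ is a unit vector. Put $u_n=q(c_n)/|q(c_n)|$, so that $u_n\to v$.

The set $\Sigma=\{a\in K\times K:\|a-c\|=\delta\}$ is compact, and it contains $(x,y-\delta v)$. Choose $c_n'=(x_n',y_n')\in\Sigma$ with $\langle q(c_n'),u_n\rangle$ as large as possible, and let
$$s_n=\min\{1,\langle q(c_n'),u_n\rangle\},\qquad H_n=H(u_n,s_n).$$
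Both $c_n$ and $c_n'$ belong to $H_n$.

\medskip
\noindent\textbf{Claim.} The set $X\cap W\cap H_n$ is connected.

\smallskip
\noindent\textbf{Proof of Claim.} If $s_n=1$, then by \eqref{e:cs} this is the convex set $W\cap H_n$. If $s_n<1$, then by Lemma~\ref{l:caps} it suffices to show that $H_n\subseteq W$. Given $a\in H_n\setminus W$, there would be some $t\in(0,1)$ with $p=(1-t)c_n+ta\in\Sigma$. But then
$$\langle q(p),u_n\rangle\geq(1-t)+ts_n>s_n=\langle q(c_n'),u_n\rangle,$$
contrary to the choice of $c_n'$. This proves the claim.

\medskip
The connected set in the claim contains $c_n\notin Z$, so it is disjoint from the component $Z$. In other words, $H_n\cap Z=\emptyset$. In particular $c\notin H_n$, so $\langle v,u_n\rangle<s_n\leq 1$, and hence $s_n\to 1$.

Now exchange endpoints. The chords $(x_n,y_n')$ and $(x_n',y_n)$ both lie in $W$, by our choice of norm. Their vectors add up to $q(c_n)+q(c_n')$, so at least one of them lies in $H_n$; call it $c_n''$. After passing to a subsequence, we have
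$$c_n'\to c'=(x',y')\in\Sigma,\qquad c_n''\to c''\in\{(x,y'),(x',y)\}.$$
As $u_n\to v$ and $s_n\to 1$, both limits lie in $W\cap H(v,1)$. This is a convex subset of $X\cap W$ containing $c$, so $c',c''\in Z$. On the other hand, $c_n',c_n''\in W\cap H_n\subseteq W\setminus Z$. By \eqref{e:long}, neither $c'$ nor $c''$ is long, and so \eqref{e:cs} gives
$$q(c')=q(c'')=v=q(c).$$
A chord is determined by its vector and either one of its two coordinates. Since $c''$ shares one coordinate with $c$ and the other with $c'$, we get $c=c''=c'$. This contradicts $\|c'-c\|=\delta$.
\end{proof}

\subsection{Finishing the proof}

An \emph{$\eta$-chain} in a metric space is a finite sequence in which consecutive points are at distance less than $\eta$. In a connected space, any two points are joined by an $\eta$-chain for every $\eta>0$, because the points that can be reached from a given one form an open and closed set. The following lemma and its proof are classical (see, e.g., \cite[Chapter~VIII]{nadler}).

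\begin{lemma}\label{l:classical}
Let $M$ be a compact metric space in which every point has connected neighbourhoods (not necessarily open) of arbitrarily small diameter. For every $\epsilon>0$ there is some $\eta>0$ such that any $a,b\in M$ at distance less than $\eta$ are joined by a path staying within $\epsilon$ of $a$.
\end{lemma}
\begin{proof}
For each $k\geq 1$, the interiors of the connected sets of diameter at most $2^{-k}\epsilon$ cover $M$. Let $\eta_k>0$ be a Lebesgue number of this cover. Then any two points at distance less than $\eta_k$ are joined by an $\eta_{k+1}$-chain of diameter at most $2^{-k}\epsilon$. By repeating a point, we can ensure that the chain has at least two steps.

Take $\eta=\eta_1$, and start with $P_1=\{0,1\}$, $f(0)=a$ and $f(1)=b$. Suppose that $f$ is defined on a finite set $P_k\subseteq[0,1]$, and that its values, in order, form an $\eta_k$-chain. Between each two consecutive values insert a chain as above, at equally spaced times. This defines $P_{k+1}$ and extends $f$ to it. The set $P=\bigcup_kP_k$ is dense in $[0,1]$.

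If $t<t'$ are consecutive in $P_k$, then all values of $f$ on $P\cap[t,t']$ are within $\sum_{j\geq k}2^{-j}\epsilon=2^{1-k}\epsilon$ of $f(t)$. Hence $f$ is uniformly continuous on $P$, and it extends to a path $[0,1]\to M$. The case $k=1$ shows that this path stays within $\epsilon$ of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
By Lemmas~\ref{l:main} and~\ref{l:classical}, there is some $\eta>0$ such that any unit chords $a,b$ with $\|a-b\|<\eta$ are joined by a path in $X$ staying within $\epsilon/3$ of $a$. Replace each chord $p=(x,y)$ on this path by the unit chord
$$\left(x,\ x+\frac{y-x}{|y-x|}\right).$$
This operation is continuous and fixes $a$ and $b$. It moves $p$ by $|q(p)|-1\leq|q(p)-q(a)|\leq 2\epsilon/3$, so the new path stays within $\epsilon$ of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:path}]
Let $\eta$ be given by Theorem~\ref{t:local} for $\epsilon/2$. By Lemma~\ref{l:fibres}, there is an $\eta$-chain from $a$ to $b$ consisting of chords with vectors in the image of $\gamma$. Join its consecutive terms using Theorem~\ref{t:local}. Each chord on the resulting path is within $\epsilon/2$ of a term of the chain, so its vector is within $\epsilon$ of the image of $\gamma$.
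\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $S$ has endpoints $0$ and $e$, where $|e|=1$. Let $(\rho_0,w_0)$ and $(\rho_1,w_1)$ be placements. Since $\Sph^{d-1}$ is path-connected, Theorem~\ref{t:path} gives a path of unit chords $(w(t),w(t)+v(t))$ from $(w_0,w_0+\rho_0e)$ to $(w_1,w_1+\rho_1e)$. The map $\rho\mapsto\rho e$ is a fibre bundle $\SO(d)\to\Sph^{d-1}$, so $v(t)$ lifts to a path $\rho(t)$ with $\rho(0)=\rho_0$. Then $(\rho(t),w(t))$ is a path of placements ending at $(\rho(1),w_1)$. Finally, $\rho(1)$ and $\rho_1$ lie in the same fibre, which is a copy of the path-connected group $\SO(d-1)$. Joining them within this fibre does not move the segment, and completes the required path.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

By Lemma~\ref{l:fibres} and Theorem~\ref{t:local}, the unit chords of a convex Kakeya body form a non-empty, compact, connected and locally connected metric space. The Hahn--Mazurkiewicz theorem \cite[Chapter~VIII]{nadler} says that every such space is a continuous image of $[0,1]$. So there is even a single continuous motion that passes through every unit segment in $K$.

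Our argument relies on the fact that a segment is described by two points, which can be chosen independently as long as they are far enough apart. Janzer's example in $\RR^4$ shows that some special property of $S$ has to be used. Because the paths are obtained by compactness, the proof gives no bound on their length, and it leaves the following question unanswered.

\begin{question}
Can the motion in Theorem~\ref{t:main} always be chosen so that both endpoints of the segment trace curves of finite length?
\end{question}

\begin{thebibliography}{9}

\bibitem{bae}
S.~W. Bae, S.~Cabello, O.~Cheong, Y.~Choi, F.~Stehn and S.~D. Yoon.
\newblock The reverse Kakeya problem.
\newblock In \emph{34th International Symposium on Computational Geometry (SoCG 2018)}, LIPIcs 99, 6:1--6:13, 2018.

\bibitem{besicovitch}
A.~S. Besicovitch.
\newblock On Kakeya's problem and a similar one.
\newblock \emph{Math. Z.}, 27:312--320, 1928.

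\bibitem{janzer}
B.~Janzer.
\newblock Rotation inside convex Kakeya sets.
\newblock arXiv:2209.09728, 2022.

\bibitem{nadler}
S.~B. Nadler, Jr.
\newblock \emph{Continuum Theory: An Introduction}.
\newblock Marcel Dekker, New York, 1992.

\bibitem{pal}
J.~P\'al.
\newblock Ein Minimumproblem f\"ur Ovale.
\newblock \emph{Math. Ann.}, 83:311--319, 1921.

\end{thebibliography}

\end{document}
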